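\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\def\OO{\mathcal{O}}
\def\GG{\mathcal{G}}
\def\FF{\mathcal{F}}
\def\NN{\mathcal{N}}
\def\R{{\bf R}}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\E{{\bf E}}
\def\F{{\bf F}}
\def\P{{\bf P}}
\def\e{\varepsilon}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fsl{\mathfrak{sl}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}

\title{A short proof of expansion in $SL_d(\OO_K/I)$,\\ $I$ square-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a number field, and let $S\subset SL_d(\OO_K)$ be a finite
symmetric set that generates a Zariski dense subgroup of the restriction
of scalars of $SL_d$ to $\Q$. A theorem of Varj\'u says that the Cayley
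graphs of $SL_d(\OO_K/I)$ defined by $S$ are expanders, as $I$ runs over
the square-free ideals prime to a fixed one. We give a short proof.
Apart from textbook facts, it uses only the growth inequality in $SL_d$
over a finite field, which is a hypothesis of the theorem, the
Balog--Szemer\'edi--Gowers theorem and Jordan's theorem.
\end{abstract}

\section{Introduction}
\label{sec_intro}

The expansion of a finite graph $\GG$ is the number
\[
c(\GG)=\min\frac{|\partial X|}{|X|},
\]
where $X$ runs over the nonempty sets containing at most half of the
vertices, and $\partial X$ is the set of edges leaving $X$. Graphs form a
family of expanders if their expansions have a positive lower bound. For a
symmetric subset $S$ of a group $G$, the Cayley graph $\GG(G,S)$ joins each
$x\in G$ to the elements of $Sx$.

Fix $d\ge2$ and a number field $K$ of degree $r$, with ring of integers
$\OO_K$. For a nonzero ideal $I$, put $G_I=SL_d(\OO_K/I)$ and let $\pi_I$
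be reduction modulo $I$. We are concerned with the graphs
$\GG(G_I,\pi_I(S))$ for a fixed finite set $S\subset SL_d(\OO_K)$. For
$d=2$ and $K=\Q$, their expansion was established by Bourgain and Gamburd
\cite{BG} for prime moduli, and by Bourgain, Gamburd and Sarnak \cite{BGS}
for square-free moduli. Varj\'u \cite{Var} treated square-free ideals in
general, and Salehi Golsefidy and Varj\'u \cite{SGV} extended his result to
perfect groups. For prime moduli there is another proof by Breuillard
\cite{Bre}, and Becker and Breuillard \cite{BB2} have bounds that are
uniform in $S$ for almost all primes. As far as we know, in this
generality an unbounded number of prime factors has only been handled by
the product theorem of \cite{Var} and its variants. See Longo and Salehi
Golsefidy \cite{LSG} for a detailed account of that theorem, which also
repairs one step.

All this work rests on an inequality of Helfgott type: for some
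$\delta_0>0$, every generating set $A$ of $SL_d(F)$ satisfies
\begin{equation}
\label{eq_growth}
|A^3|\ge|A|\min\bigl(|A|,|SL_d(F)|/|A|\bigr)^{\delta_0}.
\end{equation}
Here $F$ ranges over a family of finite fields, and $A^k$ is the set of
products of $k$ elements of $A$. Helfgott \cite{Hel,He2} proved this for
prime fields and $d\le3$. It is now known for each $d$ and all finite
fields, by Breuillard, Green and Tao \cite{BGT} and Pyber and Szab\'o
\cite{PS}.

Let $\widehat\sigma:SL_d(\OO_K)\to SL_d(\C)^r$ be the map given by the $r$
embeddings of $K$ in $\C$. Our purpose is to give a simpler proof of the
main result of \cite{Var}.

\begin{thm}[Varj\'u]
\label{thm_main}
Let $\Gamma$ be the group generated by a finite symmetric set
$S\subset SL_d(\OO_K)$. Suppose that $\widehat\sigma(\Gamma)$ is Zariski
dense in $SL_d(\C)^r$, and that \eqref{eq_growth} holds, with a single
$\delta_0>0$, for the residue fields of $\OO_K$. Then for some nonzero
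ideal $J$, the graphs $\GG(G_I,\pi_I(S))$ with $I$ square-free and prime
to $J$ form a family of expanders.
\end{thm}

The proof shows that the family may be enlarged to all square-free $I$ for
which $\pi_I(S)$ generates $G_I$. (Generation has to be checked modulo $I$,
not just modulo its prime factors. For example, the matrices in
$SL_2(\Z[i])$ that reduce modulo $5$ into $SL_2(\Z/5\Z)$ form a subgroup of
finite index, which maps onto $G_P$ for every prime ideal $P$ but not onto
$G_{(5)}$.) Adding the identity to $S$ changes no boundary $\partial X$,
so we assume throughout that $1\in S$.

We fix some notation. We write $x\ll y$ or $x=O(y)$ if $|x|\le Cy$ for a
constant $C$. The uniform probability measure on a finite set $B$ is
$\chi_B$, and the unit mass at $y$ is $1_y$. The $k$-th convolution power of
$\mu$ is $\mu^{(k)}$, and its image under a map $\pi$ is $\pi[\mu]$. The
norms $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ refer to counting measure.
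For a representation $\rho$ we put $\rho(\mu)=\sum_g\mu(g)\rho(g)$. The
root subgroups of $SL_d(F)$ are the groups $\{1+tE_{ij}:t\in F\}$,
$i\ne j$, and their elements are the elementary matrices.

The letter $p$ denotes a rational prime, $P$ a prime ideal, and $q$ a
square-free positive integer with no prime factor ramified in $K$. We write
$G_q$ and $\pi_q$ for $G_{(q)}$ and $\pi_{(q)}$. Thus
\[
G_q=\prod_{p\mid q}G_p,\qquad G_p=\prod_{P\mid p}G_P,\qquad
|G_q|\le q^D\quad\text{with }D=rd^2.
\]
The components of $x\in G_q$ are denoted by $x_p$ and $x_P$. For $s\mid q$,
a \emph{subgroup of modulus $s$} is a subgroup of the form
\[
\{x\in G_q: x_p\in H_p\text{ for all }p\mid s\},
\]
where each $H_p$ is a proper subgroup of $G_p$. Its left cosets are called
\emph{cosets of modulus $s$}. In particular, $G_q$ has modulus $1$.

We keep the general plan of \cite{BG}, which originates with Sarnak and Xue
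\cite{SaX}. Representations of $G_q$ have large dimension, so it is enough
to show that the random walk is roughly equidistributed after $O(\log q)$
steps. This is done in two stages.

\begin{thm}
\label{thm_escp}
Suppose that $\widehat\sigma(\Gamma)$ is Zariski dense. There are $c>0$ and
$p_0$ such that if all prime factors of $q$ exceed $p_0$ and $l\ge\log q$,
then
\[
\pi_q[\chi_S^{(l)}](gH)\le s^{-c}
\]
for every $s\mid q$ and every coset $gH$ of modulus $s$.
\end{thm}

\begin{thm}
\label{thm_prod}
Suppose that \eqref{eq_growth} holds for the residue fields of $\OO_K$. For
any $c,\e>0$ there is an integer $m$ such that the following is true for
all large $q$. If a probability measure $\mu$ on $G_q$ satisfies
$\mu(gH)\le s^{-c}$ for every $s\mid q$ and every coset $gH$ of modulus
$s$, then
\[
\|\mu^{(m)}\|_\infty\le q^\e/|G_q|.
\]
\end{thm}

In \cite{Var}, the first stage uses Nori's structure theory, an effective
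Nullstellensatz, proximal elements and ping-pong. In section
\ref{sec_escp} we only ask whether a subgroup spans a certain matrix ring.
A determinant then replaces the Nullstellensatz, and one compactness
argument gives the decay. The tools are known ones. The spanning criterion
comes from an argument of Nori \cite{Nor} and Gabber, as presented in
\cite[\S2]{Bre}. The compactness argument rests on a lemma of Furstenberg
\cite{Fur}, used to obtain a spectral gap as in Shalom \cite{Sha}. Much
stronger bounds in characteristic zero are in \cite{BB1}.

The main simplification is in the second stage. As in \cite{BGS,Var}, we
view a subset of $G_q$ as a tree, and as in \cite{Var}, we multiply copies
of it with random elements in between. In \cite{Var} these elements are
only known to avoid subgroups. The argument then needs a hierarchy of the
subgroups of $G_P$, an induction along it, an entropy inequality, and a
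separate treatment of very large degrees. We first make the random elements
almost uniform in each single factor. A second moment computation then
gives equidistribution at each level of the tree whose degrees exceed
$p^\eta$, with error $p^{-2}$. \emph{These errors are summable over the
primes}, so all such levels are filled at once. Related uses of conjugates
and characters in a single group appear in \cite{LNS,GV}. The remaining
levels are excluded by Varj\'u's idea of constructing an approximate
homomorphism. He applies a theorem of Farah \cite{Far} to it. We need just
one coordinate, where the majority vote of \cite{BLR,BCLR} suffices.

\section{Escape from subgroups}
\label{sec_escp}

This section contains the proof of Theorem \ref{thm_escp}. We start with a
classical bound that will be used several times.

\begin{lem}
\label{lem_dim}
Let $F$ be a finite field of characteristic $p$. A nontrivial
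representation of $SL_d(F)$ over a field of characteristic different from
$p$ has dimension at least $(|F|-1)/2$.
\end{lem}

\begin{proof}
The root subgroups generate $SL_d(F)$, so one of them acts nontrivially.
Over an algebraic closure this action is diagonalizable, and contains a
nontrivial character $t\mapsto\xi(t)$ of the additive group $F$.
Conjugation by diagonal matrices shows that it also contains
$t\mapsto\xi(a^2t)$ for each $a\in F^*$. Different values of $a^2$ give
different characters.
\end{proof}

Put $\fg=\fsl_d(\OO_K)$ and $E=\End_{\OO_K}(\fg)$. The ring $E$ is a free
$\Z$-module, of rank $R$ say, and conjugation defines a multiplicative map
$\Ad:SL_d(\OO_K)\to E$. For unramified $p$ we have
\[
E/pE=\prod_{P\mid p}\End_{\OO_K/P}\bigl(\fsl_d(\OO_K/P)\bigr),
\]
and $\Ad$ reduces to a map $G_p\to E/pE$.

We use Jordan's theorem in the following form (see \cite[Theorem C]{Nor} or
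\cite[\S2]{Bre}). There is $C_d$ such that, for any finite field $F$, a
subgroup of $GL_d(F)$ of order prime to the characteristic has an abelian
subgroup of index at most $C_d$.

\begin{prp}
\label{prp_span}
If $p$ is large, then every proper subgroup $H<G_p$ has a subgroup $H'$ of
index at most $C_d$ such that $\Ad(H')$ does not span $E/pE$ over $\F_p$.
\end{prp}

\begin{proof}
Suppose that the projection of $H$ to some $G_P$ has order prime to $p$.
Let $H'$ be the preimage of the abelian subgroup given by Jordan's theorem.
The span of $\Ad(H')$ is commutative in the factor belonging to $P$, so it
is not all of $E/pE$.

Otherwise, for each $P\mid p$ there is a unipotent $u\in H$ with $u_P\ne1$.
We show that $H'=H$ works. Assume instead that $\Ad(H)$ spans. Let
$\fh\subset\fg/p\fg$ be the $\F_p$-span of the logarithms of the unipotent
elements of $H$. (The series $\log$ and $\exp$ are cut off before degree
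$d$.) This space is invariant under $\Ad(H)$, so it is an $E/pE$-submodule.
It has a nonzero component at every $P$, so $\fh=\fg/p\fg$.

Choose a basis $\xi_1,\ldots,\xi_e$ among these logarithms, where
$e=r(d^2-1)$. The polynomial map
\[
\Phi:\F_p^e\to Mat_d(\OO_K/(p)),\qquad
\Phi(t)=\exp(t_1\xi_1)\cdots\exp(t_e\xi_e),
\]
has degree at most $de$. Its values lie in $H$, because $\exp(t_j\xi_j)$ is
a power of $\exp(\xi_j)$. Its differential at $0$ is injective. Hence the
Jacobian determinant of some $e$ of its coordinates is a nonzero polynomial
of bounded degree. For large $p$, this determinant is nonzero at no fewer
than $p^e/2$ points. By B\'ezout's theorem, a fibre of $\Phi$ contains at
most $(de)^e$ of these points. Thus $|H|\gg p^e\ge|G_p|$. But Lemma
\ref{lem_dim}, applied to the permutation representation on $G_p/H$, gives
$[G_p:H]\ge(p-1)/2$. This is a contradiction for large $p$.
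\end{proof}

We turn to characteristic zero. Regard $SL_d(K\otimes\R)$ as a real
algebraic group. Its complexification is the connected semisimple group
$SL_d(\C)^r$, and $\Gamma$ is Zariski dense in it.

\begin{lem}[Furstenberg]
\label{lem_fur}
Let $V$ be a nontrivial irreducible real algebraic representation of
$SL_d(K\otimes\R)$. Then $\Gamma$ preserves no probability measure on the
projective space $\P(V)$.
\end{lem}

\begin{proof}
Suppose that $\omega$ is such a measure. Let $W$ be a subspace of least
dimension with $\omega(\P(W))>0$. Distinct translates of $\P(W)$ have equal
mass and meet in null sets, so there are finitely many of them. The
stabilizer of $W$ therefore has finite index in $\Gamma$, and is Zariski
dense. Hence $W=V$, that is, proper subspaces are null.

The elementary matrices generate $SL_d(K\otimes\R)$ and act unipotently, so
the group acts through $SL(V)$. The image of $\Gamma$ is unbounded. Indeed,
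otherwise $\Gamma$ would preserve an inner product, by density so would the
whole group, and unipotent elements would act trivially. So there are
operators $\gamma_n$ in this image such that $\gamma_n/\|\gamma_n\|$ tends
to a singular operator $M\ne0$. Then $\gamma_nx\to Mx$ for all
$x\in\P(V)$ outside the null set $\P(\ker M)$. By invariance $\omega$ is
carried by $\P(MV)$, which is null.
\end{proof}

\begin{prp}
\label{prp_decay}
There is $0<\theta<1$ such that $\chi_S^{(l)}(\Lambda)\le\theta^l$ for all
$l$ and all subgroups $\Lambda<\Gamma$ for which $\Ad(\Lambda)$ does not
span $E\otimes\R$.
\end{prp}

\begin{proof}
The $r$ adjoint representations of $SL_d(\C)^r$ are irreducible and
inequivalent. By Burnside's theorem and density, $\Ad(\Gamma)$ spans
$E\otimes\R$. Let $SL_d(K\otimes\R)$ act on $E\otimes\R$ by left
multiplication through $\Ad$, and fix a decomposition of the exterior
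algebra $\bigwedge(E\otimes\R)$ into irreducible summands.

The span of $\Ad(\Lambda)$ is a proper subspace containing $1$. It is
invariant under $\Lambda$, but not under $\Gamma$. Its top exterior power
is thus a line preserved by $\Lambda$, which projects nontrivially to some
nontrivial summand $V$. Hence $\Lambda$ fixes a point $x\in\P(V)$.

Consider $\P(V)$ as a discrete set, and let $\tau$ be the representation of
$\Gamma$ on $l^2(\P(V))$. Then
\[
\chi_S^{(l)}(\Lambda)\le\langle\tau(\chi_S)^l1_x,1_x\rangle
\le\|\tau(\chi_S)\|_{\rm op}^l.
\]
There are finitely many $V$, so it remains to see that
$\|\tau(\chi_S)\|_{\rm op}<1$. If not, there are unit vectors $f_n$ such
that the average of the unit vectors $\tau(\gamma)f_n$, $\gamma\in S$, has
norm tending to $1$. As $1\in S$, it follows that
$\|\tau(\gamma)f_n-f_n\|_2\to0$ for each $\gamma\in S$. Any weak limit of
the probability measures $|f_n|^2$ on the compact space $\P(V)$ is then
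$\Gamma$-invariant, contrary to Lemma \ref{lem_fur}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_escp}]
Projecting to $G_s$, we may assume that $s=q>1$ and $H=\prod_{p\mid q}H_p$.
Let $H'=\prod_{p\mid q}H'_p$, with $H'_p$ given by Proposition
\ref{prp_span}. For $k\ge1$ put
\[
\Sigma=\{\gamma\in S^{2k}:\pi_q(\gamma)\in H'\}.
\]
This set is symmetric and contains $1$. The real spans of the sets
$\Ad(\Sigma^j)$ increase with $j$, and are constant from the first time two
consecutive ones agree. So $\Ad(\Sigma^R)$ has the same span as
$\Ad(\langle\Sigma\rangle)$.

Take any $R$ elements of $\Ad(\Sigma^R)$, and form their determinant in a
fixed basis of $E$. It is an integer of absolute value at most $\exp(Ck)$,
where $C\ge1$ depends only on $S$. By the choice of $H'_p$, it is divisible
by every $p\mid q$. Set $k=\lfloor(\log q)/(2C)\rfloor$. If $p_0$ is large,
then $k\ge(\log q)/(4C)\ge1$. Since $\exp(Ck)<q$, the determinant vanishes.
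Proposition \ref{prp_decay} therefore applies to $\langle\Sigma\rangle$.
By the symmetry of $S$, for every $g$ we get
\[
\pi_q[\chi_S^{(k)}](gH')^2\le\pi_q[\chi_S^{(2k)}](H')
=\chi_S^{(2k)}(\Sigma)\le\theta^{2k}\le q^{-4c},
\]
where $c=\log(1/\theta)/(8C)$. If also $p_0^c\ge C_d$, then
$[H:H']\le q^c$, and each coset of $H$ has mass at most $q^{-c}$ after $k$
steps. Further convolution does not increase the largest mass of a coset,
and $l\ge k$.
\end{proof}

\section{A product theorem}
\label{sec_prod}

From now on we assume \eqref{eq_growth}. Besides Lemma \ref{lem_dim}, we
need one fact about the individual factors of $G_q$. It is proved in
section \ref{sec_sld}.

\begin{prp}
\label{prp_local}
For any $\kappa,\eta>0$ there are positive integers $k$ and $m_0$ such that
the following holds when $p$ is large and $P\mid p$. Let $\lambda$ be a
probability measure on $G_P$ that gives mass at most $p^{-\kappa}$ to each
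coset of each proper subgroup. Let $B_1,\ldots,B_k\subset G_P$ have at
least $p^\eta$ elements each, and let $y_1,\ldots,y_k$ be independent with
law $\lambda^{(m_0)}$. Then
\[
\E\,\|\chi_{B_1}*1_{y_1}*\cdots*\chi_{B_k}*1_{y_k}-\chi_{G_P}\|_1\le p^{-2}.
\]
\end{prp}

We will deduce Theorem \ref{thm_prod} from a statement about sets.

\begin{prp}
\label{prp_prod}
For any $c,\e>0$ there is $\delta>0$ such that the following holds for all
large $q$. Let $A\subset G_q$ be a symmetric set containing $1$, and let
$\nu$ be a probability measure on $A$. Suppose that
\begin{equation}
\label{eq_hyp}
|A^j|\le q^{j\delta}|A|\qquad\text{and}\qquad\nu(gH)\le q^\delta s^{-c}
\end{equation}
for all $j\ge1$, all $s\mid q$ and all cosets $gH$ of modulus $s$. Then
$|A|\ge q^{-\e}|G_q|$.
\end{prp}

\subsection{Proof of Theorem \ref{thm_prod} from Proposition \ref{prp_prod}}

We quote Tao's noncommutative Balog--Szemer\'edi--Gowers theorem
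\cite[Theorem 5.4]{Tao} in the following form, where the implied constants
are absolute. Let $L\ge2$, and let $B$ be a nonempty finite subset of a
group, whose indicator function satisfies
$\|{\bf 1}_B*{\bf 1}_B\|_2^2\ge|B|^3/L$. Then there are a symmetric set $A$
containing $1$ and an element $g$ such that
\begin{equation}
\label{eq_bsg}
|A|\le L^{O(1)}|B|,\quad|B\cap gA|\ge L^{-O(1)}|B|,\quad
|A^j|\le L^{O(j)}|A|\ \text{ for all }j\ge1.
\end{equation}
The next lemma is the flattening argument of \cite{BG}. We will apply it to
both $G_q$ and $G_P$.

\begin{lem}
\label{lem_flat}
For any $\delta>0$ there is an integer $m$ with the following property. For
every probability measure $\mu$ on a finite group $G$ with $|G|\ge m$,
there are a symmetric set $A$ containing $1$ and a probability measure
$\nu$ on $A$ such that
\begin{itemize}
\item[(a)] $|A^j|\le|G|^{j\delta}|A|$ for all $j\ge1$,
\item[(b)] $\nu(X)\le|G|^\delta\max_g\mu(gX)$ for all $X\subset G$,
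\item[(c)] $\|\mu^{(m)}\|_\infty\le|G|^\delta/|A|$.
\end{itemize}
\end{lem}

\begin{proof}
Put $L=|G|^{\delta'}$, where $\delta'$ is a small absolute multiple of
$\delta$. Take $m\ge2^{1+1/\delta'}$ so large that $L\ge8$. The $l^2$ norm
of a probability measure lies between $|G|^{-1/2}$ and $1$. Hence for some
$0\le i\le1/\delta'$, the measure $\omega=\mu^{(2^i)}$ satisfies
$\|\omega*\omega\|_2\ge\|\omega\|_2/L$. Put $h=\|\omega\|_2^2$ and
\[
B=\{x:L^{-4}h\le\omega(x)\le L^2h\},\qquad\text{so that }|B|\le L^4/h.
\]
The part of $\omega$ below this range has $l^2$ norm at most
$L^{-2}h^{1/2}$, and the part above it has $l^1$ norm at most $L^{-2}$. By
Young's inequality, discarding both changes $\omega*\omega$ by at most
$4L^{-2}h^{1/2}\le h^{1/2}/(2L)$ in $l^2$ norm. Therefore
$(L^2h)^2\|{\bf 1}_B*{\bf 1}_B\|_2\ge h^{1/2}/(2L)$, and
\[
|B|^3\ge\|{\bf 1}_B*{\bf 1}_B\|_2^2\ge L^{-11}h^{-3}\ge L^{-23}|B|^3.
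\]
In particular $|B|\ge L^{-4}/h$. Now \eqref{eq_bsg} gives $A$ and $g$ with
$|A|\le L^{O(1)}/h$ and $\omega(gA)\ge L^{-O(1)}$, and (a) holds. The
measure $\nu(X)=\omega(gX\cap gA)/\omega(gA)$ satisfies (b), because
$\omega(gX)$ is an average of masses $\mu(g'X)$. Finally, (c) follows from
$\|\mu^{(m)}\|_\infty\le\|\omega*\omega\|_\infty\le h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_prod}]
Take $\delta\le\e/2$ as in Proposition \ref{prp_prod} for $c$ and $\e/2$,
and apply Lemma \ref{lem_flat} to $\mu$ with $\delta/D$. Parts (a) and (b)
give \eqref{eq_hyp}, so $|A|\ge q^{-\e/2}|G_q|$. Part (c) is then the
claim.
\end{proof}

\subsection{Setting up the proof of Proposition \ref{prp_prod}}

Let $\eta>0$ be small. We will show that $|A|\ge q^{-O(\eta)}|G_q|$. Here
and until the end of section \ref{sec_prod}, implied constants depend only
on $c$, $d$ and $r$, so this suffices. Let $k$ and $m_0$ be given by
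Proposition \ref{prp_local} for $\kappa=c/2$ and this $\eta$. Put
\[
m=2k(m_0+1),\qquad\delta=\eta/m.
\]
Fix a large $p_1$ depending on $c,\eta,d$ and $K$, and let $q$ be large in
terms of all of these.

First we condition $\nu$, as in \cite{Var}, so that it avoids subgroups at
each prime separately. Let $s$ be the largest divisor of $q$ for which some
coset $X$ of modulus $s$ has $\nu(X)\ge s^{-c/2}$. It exists, since $s=1$
qualifies. By \eqref{eq_hyp}, $s\le q^{2\delta/c}$. Call a prime $p\mid q$
\emph{good} if $p\nmid s$ and $p>p_1$. The product of the other prime
factors of $q$ is at most $q^{O(\eta)}$.

Let $\lambda$ be $\nu$ conditioned on $X$. It is a probability measure on
$A$, and
\begin{equation}
\label{eq_good}
\pi_p[\lambda](gH)\le p^{-c/2}
\quad\text{for $p$ good, $H<G_p$ proper and $g\in G_p$.}
\end{equation}
Indeed, otherwise $\{x\in X:x_p\in gH\}$ would be a coset of modulus $sp$
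and of $\nu$-mass at least $(sp)^{-c/2}$. Taking preimages, we see that
\eqref{eq_good} also holds in each $G_P$ with $P\mid p$.

Next we prune $A$, as in \cite{BGS}. List the prime ideals dividing $q$ as
$P_1,\ldots,P_n$, and write $G_i=G_{P_i}$ and $x_i=x_{P_i}$. Let $p(i)$ be
the rational prime below $P_i$. Put $b_i=p(i)^\eta$ if $p(i)$ is good, and
$b_i=|G_i|$ otherwise. For $B\subset G_q$ and $x\in B$, the \emph{children}
of $x$ at level $i$ are the elements of
\[
\{x'_i:x'\in B,\ x'_j=x_j\text{ for all }j<i\}.
\]
Start with $B=A$. For $i=n,n-1,\ldots,1$ in turn, split $B$ into the
elements with more than $b_i$ children at level $i$ and the others, and keep
the larger part. This split depends only on $x_1,\ldots,x_{i-1}$, so the
surviving elements retain their children at the levels $i,\ldots,n$. We end
with $B\subset A$ and $T\subset\{1,\ldots,n\}$ such that $|B|\ge2^{-n}|A|$,
and every element of $B$ has more than $b_i$ children at level $i$ if
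$i\in T$, and at most $b_i$ if $i\notin T$.

Note that $p(i)$ is good for $i\in T$. Write $G_T=\prod_{i\in T}G_i$, and
let $\pi_T:x\mapsto x_T$ be the projection to $G_T$. Since $n=o(\log q)$,
\begin{equation}
\label{eq_size}
|A|\le2^n|G_T|\prod_{i\notin T}b_i\le q^{O(\eta)}|G_T|.
\end{equation}

\subsection{The levels of large degree}

\begin{lem}
\label{lem_onto}
We have $\pi_T(A^m)=G_T$.
\end{lem}

\begin{proof}
Pick a random element of $B$ one coordinate at a time, each time choosing
uniformly among the children. Let $X_1,\ldots,X_k$ be random elements of
this kind, and let $Y_1,\ldots,Y_k$ have law $\lambda^{(m_0)}$, all of them
independent. Put
\[
Z=X_1Y_1\cdots X_kY_k\in A^{m/2}.
\]
Fix $i\in T$. Let $\FF_i$ be the $\sigma$-algebra generated by all the
$Y_j$ and by the first $i-1$ coordinates of all the $X_j$. Given $\FF_i$,
the law of $Z_i$ is
\[
\chi_{B_1}*1_{y_1}*\cdots*\chi_{B_k}*1_{y_k},
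\]
where $B_j$ is the set of children of $X_j$ at level $i$, and
$y_j=(Y_j)_i$. The sets $B_j$ have more than $p(i)^\eta$ elements and are
independent of the $y_j$. By \eqref{eq_good} and Proposition
\ref{prp_local}, the expected $l^1$ distance of this law from $\chi_{G_i}$
is at most $p(i)^{-2}$.

The tuple $W=(Z_j)_{j\in T,\,j<i}$ is $\FF_i$-measurable. Hence, by
convexity of the norm,
\[
\|{\rm law}(W,Z_i)-{\rm law}(W)\otimes\chi_{G_i}\|_1\le p(i)^{-2}.
\]
Summing over $i\in T$ with the triangle inequality gives
\[
\|{\rm law}(Z_T)-\chi_{G_T}\|_1\le r\sum_{p>p_1}p^{-2}<1.
\]
So $\pi_T(A^{m/2})$ contains more than half of $G_T$. The product of such a
set with itself is the whole group.
\end{proof}

\subsection{The levels of small degree}

It remains to see that the levels outside $T$ are negligible. For
$z\in G_q$, let $s(z)$ be the product of the primes $p\mid q$ for which
$z_p$ is not central in $G_p$.

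\begin{lem}
\label{lem_ker}
If $z\in A^{3m}$ and $z_T=1$, then $s(z)\le q^{O(\eta)}$.
\end{lem}

\begin{proof}
Put $\NN=A^{3m+2}\cap\ker\pi_T$. By Lemma \ref{lem_onto}, \eqref{eq_hyp}
and \eqref{eq_size},
\[
|\NN||G_T|\le|A^{4m+2}|\le q^{6\eta}|A|\le q^{O(\eta)}|G_T|.
\]
All conjugates $aza^{-1}$ with $a\in A$ lie in $\NN$. So $A$ is covered by
at most $|\NN|\le q^{O(\eta)}$ cosets of the centralizer of $z$, which is a
subgroup of modulus $s(z)$. Thus
$1=\nu(A)\le q^{O(\eta)}q^\delta s(z)^{-c}$.
\end{proof}

Using Lemma \ref{lem_onto}, choose a map $\psi:G_T\to A^m$ with
$\psi(x)_T=x$ for all $x$. Let $x,x'$ be uniform in $G_T$ and let $a$ have
law $\lambda$, all three independent. Lemma \ref{lem_ker} applies to both
of the random elements
\[
z=\psi(x)^{-1}\psi(x')\psi(x^{-1}x')^{-1},\qquad
z'=\psi(a_Tx)^{-1}a\,\psi(x).
\]

\begin{lem}
\label{lem_test}
If $i\notin T$ and $p=p(i)$ is good, then $p$ divides $s(z)s(z')$ with
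probability greater than $1/10$.
\end{lem}

\begin{proof}
Suppose not. For $g\in G_q$, let $\bar g$ be the image of $g_i$ in
$PSL_d(\OO_K/P_i)$, and put $f(x)=\overline{\psi(x)}$. Then each of the
equations
\begin{equation}
\label{eq_test}
f(x)^{-1}f(x')=f(x^{-1}x'),\qquad f(a_Tx)=\bar af(x)
\end{equation}
holds with probability at least $9/10$.

Fix $u\in G_T$, and apply the first equation to the pairs $(x,x')$ and
$(ux,ux')$. With probability at least $4/5$ we get
$f(x)^{-1}f(x')=f(ux)^{-1}f(ux')$, that is,
\[
f(ux)f(x)^{-1}=f(ux')f(x')^{-1}.
\]
The two sides are independent and have the same law. So there is an element
$\varphi(u)$ such that
\begin{equation}
\label{eq_vote}
f(ux)=\varphi(u)f(x)\quad\text{for at least $4/5$ of all }x\in G_T.
\end{equation}
Given $u,v\in G_T$, it follows that some $x$ satisfies
\[
\varphi(uv)f(x)=f(uvx)=\varphi(u)f(vx)=\varphi(u)\varphi(v)f(x),
\]
since each of the three equalities fails for at most $1/5$ of all $x$. Hence
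$\varphi$ is a homomorphism. Comparing \eqref{eq_vote} with the second
equation in \eqref{eq_test}, we find that the subgroup
\[
H=\{g\in G_q:\bar g=\varphi(g_T)\}
\]
has $\lambda(H)\ge7/10$.

The group $PSL_d(\OO_K/P_i)$ acts faithfully by conjugation on $d\times d$
matrices, a space of dimension $d^2$ in characteristic $p$. If
$p_1>2d^2+1$, Lemma \ref{lem_dim} shows that $\varphi$ is trivial on every
$G_j$ with $j\in T$ and $p(j)\ne p$. Therefore $H$ is the preimage of a
subgroup of $G_p$. This subgroup is proper: as $i\notin T$, it contains no
noncentral element of the factor $G_i$. Now \eqref{eq_good} gives
$7/10\le p^{-c/2}$, which is false if $p_1$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp_prod}]
Let $t$ be the product of the distinct good primes of the form $p(i)$ with
$i\notin T$. By Lemmas \ref{lem_test} and \ref{lem_ker},
\[
\tfrac1{10}\log t\le\E\log\bigl(s(z)s(z')\bigr)\le O(\eta)\log q.
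\]
The primes that are not good also have product at most $q^{O(\eta)}$.
Hence, by Lemma \ref{lem_onto} and \eqref{eq_hyp},
\[
|G_q|\le q^{O(\eta)}|G_T|\le q^{O(\eta)}|A^m|\le q^{O(\eta)}|A|.\qedhere
\]
\end{proof}

\section{Mixing in $SL_d(F)$}
\label{sec_sld}

We now prove Proposition \ref{prp_local}. In this section $F=\OO_K/P$ and
$G=SL_d(F)$, so that $p\le|F|$ and $|G|\le p^D$. For an operator $M$ on the
space of a unitary representation $\rho$, we use the normalized
Hilbert--Schmidt norm, $\|M\|^2=\Tr(M^*M)/\dim\rho$.

\subsection{A character bound}

The following is a weak form of a theorem of Gluck \cite{Glu}. For $SL_d$
it has an elementary proof.

\begin{lem}
\label{lem_char}
Let $\rho$ be a nontrivial irreducible unitary representation of $G$, and
put $\phi(g)=\Tr\rho(g)/\dim\rho$. Then $\phi(g)\ll|F|^{-1/4}$ for every
noncentral $g$, with an implied constant depending only on $d$.
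\end{lem}

\begin{proof}
If $d=2$, the centralizer of $g$ has at most $2|F|$ elements. The
orthogonality relations give $|\Tr\rho(g)|^2\le2|F|$, and Lemma
\ref{lem_dim} finishes the proof.

Let $d\ge3$. A transvection is a matrix $1+w\otimes\ell$, where the vector
$w$ and the linear form $\ell$ are nonzero and $\ell(w)=0$. All
transvections are conjugate in $G$, so $\phi$ takes a single value $\alpha$
on them. For a subgroup $U$, let $\Pi_U=\rho(\chi_U)$ be the projection to
the $U$-fixed vectors. If all nontrivial elements of $U$ are transvections,
then
\begin{equation}
\label{eq_proj}
\|\Pi_U\|^2=\alpha+(1-\alpha)/|U|.
\end{equation}
This applies to a root subgroup $U$, and to the group $V$ generated by $U$
and another root subgroup in the same row or column. Thus
$\|\Pi_U-\Pi_V\|^2=\|\Pi_U\|^2-\|\Pi_V\|^2\ll|F|^{-1}$. As $d\ge3$, any two
off-diagonal positions are joined by a chain of such positions in which
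neighbours share a row or a column. So the projections belonging to any two
root subgroups are at distance $O(|F|^{-1/2})$. If $\Pi$ is one of them, it
follows that
\[
\|\rho(g)\Pi-\Pi\|\ll|F|^{-1/2}
\]
for all elementary matrices $g$. The same then holds for all $g\in G$,
which are products of $O(1)$ elementary matrices by row reduction.
Averaging over $g$ gives $\|\Pi\|\ll|F|^{-1/2}$, so $\alpha\ll|F|^{-1}$ by
\eqref{eq_proj}.

To pass to other elements, note that for any $g\in G$ and any subgroup $U$,
the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq_comm}
|\phi(g)|^2\le\|\E_{u\in U}\rho(ugu^{-1})\|^2
=\E_{u\in U}\phi(gug^{-1}u^{-1}).
\end{equation}

Suppose that $h-1$ has rank $1$ or $2$. Choose $\ell\ne0$ vanishing on its
image. If $h$ is the identity on $\ker\ell$, then $h$ is a transvection. If
not, take $U=\{1+w\otimes\ell:w\in\ker\ell\}$. The commutator of $h$ and
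$1+w\otimes\ell$ is $1+(hw-w)\otimes\ell$. This is a transvection for all
but a proportion of at most $|F|^{-1}$ of the vectors $w$. In both cases we
get $\phi(h)\ll|F|^{-1/2}$, using \eqref{eq_comm} in the second.

Finally, a noncentral $g$ fails to commute with some $E_{ij}$, $i\ne j$.
Let $U$ be the corresponding root subgroup. For $1\ne u\in U$, the element
$h=gug^{-1}u^{-1}$ is nontrivial, and $h-1=(gug^{-1}-u)u^{-1}$ has rank at
most $2$. So \eqref{eq_comm} gives $|\phi(g)|^2\ll|F|^{-1/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prp_local}}

We may assume that $\eta\le1/4$. We first find $m_0$ such that
\begin{equation}
\label{eq_dens}
\|\lambda^{(m_0)}\|_\infty\le p^{\eta/3}/|G|.
\end{equation}
Apply Lemma \ref{lem_flat} to $\lambda$, with $\delta$ small in terms of
$\kappa,\eta,D$ and $\delta_0$, and let $m_0$ be the resulting integer. By
(b), every coset of a proper subgroup has $\nu$-mass at most
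$p^{-\kappa/2}$. Hence $A$ generates $G$, and $|A|\ge p^{\kappa/2}$. By
\eqref{eq_growth} and (a),
\[
\min(|A|,|G|/|A|)\le p^{3D\delta/\delta_0}<p^{\kappa/2}.
\]
So $|G|/|A|\le p^{3D\delta/\delta_0}$, and (c) gives \eqref{eq_dens}. This
is our only use of \eqref{eq_growth}.

Let $\rho$ be nontrivial and irreducible, and let $\phi$ be as in Lemma
\ref{lem_char}. The centre of $G$ has at most $d$ elements, so for large
$p$
\[
\|\rho(\chi_{B_j})\|^2=\E_{b,b'\in B_j}\phi(b^{-1}b')
\le dp^{-\eta}+O(p^{-1/4})\le p^{-2\eta/3}.
\]
For any operators $M$ and $M'$, Schur's lemma gives
\[
\E_{y\in G}\|M\rho(y)M'\|^2=\|M\|^2\|M'\|^2.
\]
Put $\omega=\chi_{B_1}*1_{y_1}*\cdots*\chi_{B_k}*1_{y_k}$. By
\eqref{eq_dens}, the law of $(y_1,\ldots,y_k)$ is at most $p^{k\eta/3}$
times the uniform measure. Therefore
\[
\E\|\rho(\omega)\|^2\le p^{k\eta/3}\prod_{j=1}^k\|\rho(\chi_{B_j})\|^2
\le p^{-k\eta/3}.
\]
The Cauchy--Schwarz inequality and Plancherel's formula now yield
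\[
\bigl(\E\|\omega-\chi_G\|_1\bigr)^2\le|G|\,\E\|\omega-\chi_G\|_2^2
=\sum_{\rho\ne1}(\dim\rho)^2\,\E\|\rho(\omega)\|^2\le p^{D-k\eta/3}.
\]
It suffices to take $k\ge3(D+4)/\eta$.\qed

\section{Proof of Theorem \ref{thm_main}}
\label{sec_proof}

Let $I$ be square-free. An irreducible unitary representation of $G_I$ is a
tensor product of irreducible representations of the factors $G_P$. Call it
\emph{primitive} if all of these are nontrivial. We claim that there are $C$
and $\beta<1$ such that, whenever the norm $N(I)$ exceeds $C$, every
primitive representation $\rho$ of $G_I$ satisfies
\begin{equation}
\label{eq_gap}
\|\rho(\pi_I[\chi_S])\|_{\rm op}\le\beta.
\end{equation}

Take $c$ and $p_0$ from Theorem \ref{thm_escp}, enlarging $p_0$ so that it
exceeds $7$ and all ramified primes. Let $q$ be the product of the primes
$p>p_0$ that divide $N(I)$. Then $I=I_0I_1$, where $I_1$ divides $(q)$ and
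$I_0$ is a product of prime ideals lying over primes $p\le p_0$. In
particular $N(I_0)\ll1$, and $q$ is large if $C$ is large. Lemma
\ref{lem_dim} gives
\[
\dim\rho\ge\prod_{p\mid q}\frac{p-1}2\ge q^{1/2}.
\]
Put $l=\lceil\log q\rceil$. By Theorem \ref{thm_escp} and Theorem
\ref{thm_prod} with $\e=1/4$, there is $m$ independent of $q$ such that
\[
\|\pi_q[\chi_S^{(ml)}]\|_\infty\le q^{1/4}/|G_q|.
\]
Projecting to $G_{I_1}$, we see that $\omega=\pi_I[\chi_S^{(ml)}]$ satisfies
$\|\omega\|_\infty\le q^{1/4}/|G_{I_1}|\ll q^{1/4}/|G_I|$. The operator
$\rho(\pi_I[\chi_S])$ is self-adjoint, so Plancherel's formula gives
\[
q^{1/2}\|\rho(\pi_I[\chi_S])\|_{\rm op}^{2ml}
\le\dim\rho\cdot\|\rho(\omega)\|_{\rm op}^2
\le|G_I|\|\omega\|_2^2\le|G_I|\|\omega\|_\infty\ll q^{1/4}.
\]
For large $q$ this implies \eqref{eq_gap} with $\beta=\exp(-1/(32m))$.

Let $J$ be the product of the prime ideals of norm at most $C$, and let $I$
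be square-free and prime to $J$. Every nontrivial irreducible
representation of $G_I$ comes from a primitive representation of $G_{I'}$
for some $I'\mid I$ with $I'\ne\OO_K$, and then $N(I')>C$. So convolution by
$\pi_I[\chi_S]$ has all its eigenvalues at most $\beta$ on the functions of
mean zero. Apply this to the indicator function of a set $X$ with
$|X|\le|G_I|/2$, minus its mean. We obtain
\[
|\partial X|\ge
\frac{|\{(\gamma,x)\in S\times X:\pi_I(\gamma)x\notin X\}|}{|S|}
\ge(1-\beta)|X|\Bigl(1-\frac{|X|}{|G_I|}\Bigr)\ge\frac{1-\beta}2|X|.
\]
This proves Theorem \ref{thm_main}.

If we assume only that $I$ is square-free and $\pi_I(S)$ generates $G_I$,
we must also consider the divisors $I'\ne\OO_K$ of $I$ with $N(I')\le C$.
Their primitive representations belong to a finite list independent of $I$.
In each of them the eigenvalues are less than $1$, because $\pi_{I'}(S)$
generates $G_{I'}$. The same conclusion follows with a larger
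$\beta<1$.\qed

\end{document}
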